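\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lem}[para]{Lemma}

\newcommand{\vpi}{\varpi}
\newcommand{\vph}{\varphi}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\Gd}{G^{der}}

\begin{document}

\begin{center}
{\Large\bf Tate modules of formal groups over perfectoid fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} Let $K$ be a perfectoid field of characteristic zero with algebraically closed residue field. We determine which representations of its Galois group are Tate modules of one-dimensional formal $\fro$-modules of height $n$, except when $n=p=2$. The answer depends only on the determinant and on the semisimplified reduction. The proof rests on an existence theorem for rational points on geometrically connected pro-$p$ coverings of a polydisc. It also shows that a basic local Shimura variety for a split group realizes every pro-$p$ representation with the correct abelianization. In particular, for odd $p$, every symplectic pro-$p$ representation with cyclotomic multiplier is the Tate module of an abelian variety with supersingular reduction.}

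\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\bbQ_p$, with ring of integers $\fro$, uniformizer $\vpi$ and residue field $\bbF_q$. Let $K$ be a complete extension of $F$ with algebraically closed residue field $k$. The Tate module of a one-dimensional formal $\fro$-module of height $n$ over $\cO_K$ is a representation $G_K \to GL_n(\fro)$. Raynaud \cite{R1} found two kinds of restrictions on such representations: the determinant is the Lubin-Tate character $\chi$, and the tame characters in the reduction are constrained.

Strauch \cite{St} proved that the Lubin-Tate space of level $m$ is geometrically connected over the $m$-th Lubin-Tate extension. Thus the determinant is the only restriction on the monodromy of the universal deformation; see also \cite{dJ}, \cite{Ch}, \cite{GLX}. Here we treat the corresponding arithmetic question. Which representations occur at a single point? Equivalently, which twists of the Lubin-Tate tower have a rational point?

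If $K$ is discretely valued, very few do, because the representation has to be crystalline. We assume from now on that $K$ is {\it perfectoid}. The basic example is the completion of $F^{ab}$. Put
$$\omega_e(\sigma)=\sigma(\vpi^{1/(q^e-1)})/\vpi^{1/(q^e-1)} \in \bbF_{q^e}^\times \subset k^\times .$$
An irreducible $\bbF_q$-representation of $G_K$ of dimension $m$ is tame. Hence it is given by a character $\psi:G_K \to \bbF_{q^m}^\times$, which is unique up to replacing $\psi$ by $\psi^{q^i}$.

\begin{thm}\label{main}
Assume $(n,p)\neq(2,2)$, and let $\rho:G_K\to GL_n(\fro)$ be continuous. Let $n_1,\ldots,n_l$ be the dimensions of the Jordan-H\"older factors of $\rho \bmod \vpi$, and put $e=\gcd(n_1,\ldots,n_l)$. Then $\rho$ is the Tate module of a one-dimensional formal $\fro$-module of height $n$ over $\cO_K$ if and only if

(i) $\det\rho=\chi$, and

(ii) the characters $\psi_j$ of the Jordan-H\"older factors can be chosen so that
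$$\prod_{j=1}^l \psi_j^{(q^{n_j}-1)/(q^e-1)}=\omega_e .$$
\end{thm}

Condition (ii) follows from (i) if $e=1$, for example if the image of $\rho$ is a pro-$p$ group. So every homomorphism from the absolute Galois group of $F^{ab}$ to a pro-$p$ subgroup of $SL_n(\fro)$ comes from a formal module of height $n$ over the completion of $F^{ab}$. For other groups we prove the following. The notation is explained in \ref{shimura}.

\begin{thm}\label{groups}
Let $G$ be a split reductive group whose derived group is simply connected and almost simple. If $p=2$, assume that $\Gd$ is simply laced of rank at least two. Let $\mu$ be a non-central minuscule cocharacter, and assume $\vpi^{1/(q-1)}\in K$. A continuous homomorphism $\rho:G_K\to G(F)$ with pro-$p$ image occurs at a $K$-point of the basic period domain for $(G,\mu)$ if and only if $\rho^{ab}=\mu^{ab}\circ\chi^{-1}$.
\end{thm}

If the value group of $K$ is divisible, then $G_K$ is a pro-$p$ group, and the theorem covers all $\rho$. Consequences for abelian varieties are given in \ref{elliptic}, \ref{abelian} and \ref{finite}.

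The proofs go as follows. In section 3 we show that, under a mild hypothesis on the monodromy, a geometrically connected pro-$p$ Lie covering of an open polydisc has a $K$-point. At finite level, connectedness forces the covering to be residually purely inseparable, and points can then be constructed by averaging. To reach infinite level we shrink the polydisc repeatedly while keeping a geometrically connected component. It remains to find polydiscs in the period domain whose monodromy is large enough to absorb the wild part of $\rho$. We construct them from explicit Frobenius matrices, and compute their monodromy from finitely many Artin-Schreier equations.

Tate modules of $p$-divisible groups are classified over discretely valued fields in \cite{Ki}, and $p$-divisible groups over algebraically closed fields in \cite{SW1}. For abelian varieties over $\bbQ_p$ see \cite{V}. The closest predecessor of section 3 is the theorem of Coates and Greenberg \cite{CG} that torsors under a formal group over a deeply ramified field are trivial; see also \cite{Po}. Our averaging argument is theirs and Tate's \cite{T}. Rational points over perfectoid fields are studied by model-theoretic methods in \cite{Ka}. Lemma \ref{inseparable} adapts an idea of Raynaud \cite{R2}, and the use of connected components over small discs comes from Abbes and Saito \cite{AS}. The Bruhat cell and the functions in section 6 are familiar from the theory of Kloosterman sheaves \cite{HNY}, \cite{LT}.

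We do not settle the excluded cases with $p=2$. For general $G$ we do not treat non-basic period domains, or representations with a non-trivial tame part.

\medskip

{\bf Notation.} $C$ is the completion of an algebraic closure of $K$, and $K^\flat$, $C^\flat$ are the tilts. The valuation $v$ is normalized by $v(\vpi)=1$. The group $\Gamma=v(K^\times)=v(K^{\flat\times})$ is dense in $\mathbb R$. We write $W$ for the ramified Witt vectors over $\fro$, and $\vph$ for their $q$-Frobenius. We fix a generator $\xi$ of the kernel of $\theta:W(\cO_{K^\flat})\to\cO_K$. Then
$$\xi\equiv[\xi_0]+\vpi[\xi_1] \bmod \vpi^2, \qquad v(\xi_0)=1,\quad v(\xi_1)=0 .$$
A closed polydisc has the same radius in all coordinates, and this radius lies in the value group of the ground field.

\section{Preliminaries}

\begin{para}\label{shimura}
We recall some facts from \cite{SW2}, Lectures 22--24. Let $G$ be split reductive over $\fro$, with $\Gd$ simply connected and almost simple, and put $G^{ab}=G/\Gd$. Let $\mu$ be a non-central minuscule cocharacter. Let $\dot w\in G(\fro)$ be such that a power of $b=\dot w\mu(\vpi)$ is central. Then $b$ represents the basic class attached to $\mu$.

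The period domain $\cF^a$ is an open subspace of a flag variety, and the local Shimura variety at infinite level is a $G(F)$-torsor $M_\infty\to\cF^a$. We say that $\rho:G_K\to G(F)$ {\it occurs} if there is $m\in M_\infty(C)$ with $\sigma(m)=m\rho(\sigma)$ for all $\sigma \in G_K$. This property is invariant under conjugation of $\rho$.

Our signs are fixed by the following construction of points. Let $(R,R^+)$ be an affinoid perfectoid $K$-algebra, and let
$$A=g_1\dot w\mu(\xi)g_2,\qquad g_1,g_2\in G(W(R^{\flat+})) .$$
The solutions of $g=A\vph(g)$ in $G(W(-))$ form a pro-\'etale $G(\fro)$-torsor $\cT_A$ over $R^\flat$. Suppose that $\iota$ is a meromorphic $G$-valued function on the locus $\vpi[\xi_0]\ne0$ of ${\rm Spa}\,W(R^{\flat+})$, regular away from the divisors $\vph^i(\xi)=0$ for $i\ge0$, and that $\iota A=b\vph(\iota)$. Then $(A,\iota)$ is a shtuka. Its period is
\begin{equation}\label{period}
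y=\theta\big(b\vph(\iota)g_2^{-1}\big)\cdot y_0\in\cF^a(R,R^+),
\end{equation}
where $y_0$ is the point of the flag variety given by $\mu(\xi)^{-1}$. The torsor $y^*M_\infty$ is induced from $\cT_A$.

The torsor $M_\infty/\Gd(F)$ is pulled back from a point, and is given by the character $\mu^{ab}\circ\chi^{-1}$. This proves the necessity of the condition in Theorem \ref{groups}.

For $GL_n$ with $\mu=(0,\ldots,0,1)$, the quotient $M_\infty/G(\fro)$ is a disjoint union of Lubin-Tate spaces. For $GSp_{2g}$ over $\bbQ_p$ with the Siegel cocharacter, it is the generic fibre of the supersingular Rapoport-Zink space. In both cases the standard representation gives the dual of the Tate module. So if $\rho:G_K\to G(\fro)$ occurs, its dual is the Tate module at a $K$-point of this space.
\end{para}

\begin{lem}\label{sen}
Let $B$ be a closed polydisc over a complete algebraically closed extension of $C$, and let $y:B\to\cF^a$ be a morphism. If $y^*M_\infty$ has finite monodromy, then $y$ is constant.
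\end{lem}

{\it Proof.} The geometric Sen operator of a $p$-adic Lie torsor is a map ${\rm Lie}^\vee\otimes\hat\cO\to\Omega^1\otimes\hat\cO(-1)$. It is functorial in the base and in the group \cite{RC}, so it vanishes for $y^*M_\infty$. For $M_\infty$ it is surjective, by the computation in \cite{DR}, sec.~5. Hence $y^*\Omega^1\to\Omega^1_B$ is zero. \hfill $\Box$

\begin{para}\label{filtered}
We use two kinds of filtered pro-$p$ groups $P$, with graded pieces $\frg_1,\frg_2,\ldots$

(a) Take a flag in $\bbF_q^n$, $n\ge2$, with graded pieces $V_1,\ldots,V_l$. Let $P\subset SL_n(\fro)$ consist of the elements which preserve the flag and act trivially on all $V_j$. Filter $P$ by the powers of the radical of the associated hereditary order. Then $\frg_m=\bigoplus_{j\in\bbZ/l}{\rm Hom}(V_{j+m},V_j)$, with the condition of trace zero if $l \mid m$. We assume $(n,p)\ne(2,2)$.

(b) Let $G$ be as in Theorem \ref{groups}. Let $P$ be the pro-$p$ Iwahori subgroup of $\Gd(F)$, filtered by the height of affine roots. Then $\frg_1$ is the sum of one copy of $\bbF_q$ for each simple affine root.
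\end{para}

\begin{lem}\label{generation}
In both cases, a closed subgroup of $P$ which surjects onto $\frg_1$ is equal to $P$.
\end{lem}

{\it Proof.} Commutators induce the Lie bracket on the graded pieces. So it suffices to show $[\frg_1,\frg_m]=\frg_{m+1}$.

(a) For $l=1$ this says that $\mathfrak{sl}_n(\bbF_q)$ is perfect. Let $l\ge2$. A matrix unit $E_{ac}$ of degree $m+1$, with $a\ne c$, equals $[E_{ab},E_{bc}]$ for some $E_{ab}$ of degree one. If $b=c$, replace $E_{cc}$ by $E_{cc}-E_{dd}$ with $d\ne a,c$. For $n=2$ take $d=a$, which introduces a factor $2$. If $l \mid m+1$, the brackets $[E_{ab},E_{ba}]$, with $a,b$ in adjacent blocks, span the diagonal matrices of trace zero.

(b) The imaginary root spaces are spanned by the simple coroots, which are brackets of the required form. Let $\beta$ be a real root of height at least two. There is a simple affine root $\alpha$ with $\langle\beta,\alpha^\vee\rangle>0$, and $\beta-\alpha$ is a positive root. If $\beta-\alpha$ is real, the structure constant is $\pm1$, or possibly $\pm2$ if $G$ is not simply laced. (Type $G_2$ has no minuscule coweight.) If $\beta-\alpha$ is imaginary, we use that no root vanishes on the Cartan subalgebra of $\Gd$ modulo $p$. This holds by the assumption on $p$. \hfill $\Box$

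\begin{lem}\label{AS}
Let $\mathfrak Y$ be a smooth affine formal scheme over $\cO_{C^\flat}$ with irreducible special fibre. Let $f=cf_0$, with $c\in C^\flat$, $|c|>1$, $f_0\in\cO(\mathfrak Y)$ and $d\bar f_0\ne0$. Identify a residue class with the open unit polydisc. Then the covering $y^p-y=f$ is connected over the closed polydisc of radius $r$, for all $r$ close to $1$.
\end{lem}

{\it Proof.} Suppose $y$ is a solution on the polydisc of radius $r$. Then $|y|_r\le|c|^{1/p}$ and $\partial_iy=-\partial_if$, so $|\partial_if|_r\le|c|^{1/p}/r$. But $\max_i|\partial_if|_r$ tends to $|c|$ as $r\to1$. \hfill $\Box$

\section{Rational points on geometrically connected coverings}

Let $D$ be a closed polydisc over $K$. Call a finite or profinite \'etale covering $Z\to D$ {\it strongly connected} if $Z_C$ is connected over some closed polydisc $D'\subset D_C$ of strictly smaller radius.

\begin{thm}\label{points}
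Let $Z\to D$ be strongly connected. Suppose that $Z_C\to D_C$ is Galois, and that its group $P$ is a pro-$p$ Lie group with simple Lie algebra. Suppose also that, for every complete algebraically closed $C'\supset C$, the monodromy over every closed polydisc in $D_{C'}$ is infinite. Then $Z(K)\ne\emptyset$.
\end{thm}

In the next three lemmas $D$ is the unit polydisc, with coordinates $T=(T_1,\ldots,T_d)$, and $\eta$ is the Gauss point of $D_C$.

\begin{lem}\label{inseparable}
Let $Z\to D$ be finite and strongly connected, and let $Z_C\to D_C$ be Galois with a $p$-group as Galois group. Then $Z_C$ has exactly one point above $\eta$, and the residue field of its valuation is purely inseparable over $k(T)$.
\end{lem}

{\it Proof.} We have to show that the inertia group above $\eta$ is the whole Galois group. A proper subgroup of a $p$-group lies in a normal subgroup of index $p$, so we may assume that the degree is $p$. Move the centre of $D'$ to $0$, and let $r<1$ be its radius.

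The covering is given by $y^p=1+g$, with $g\in C\langle T\rangle$, $g(0)=0$ and $|g|<1$. Let $\delta$ be the infimum of $|g|$ over all such equations, and put $\delta_0=|p|^{p/(p-1)}$. On $D'$ the norm of $g$ is at most $r|g|$. If this were less than $\delta_0$, the binomial series would split the covering over $D'$. Hence $\delta>\delta_0$, and we can choose $g=\sum a_IT^I$ with
$$\max\big(|p|\,|g|^{1/p},\,|g|^2\big)<\delta .$$
Put $h=1+\sum a_{pI}^{1/p}T^I$. Then $(1+g)/h^p=1+g_*+g'$, where $|g'|<\delta$ and $g_*$ contains no monomial $T^{pI}$. Therefore $|g_*|\ge\delta$. Choose $c\in C$ with $|c|^p=|g_*|$. As $|c|^p>\delta_0$, the reduction of $(y/h-1)/c$ is a $p$-th root of the reduction of $g_*/c^p$. The latter is not a $p$-th power in $k(T)$. \hfill $\Box$

\begin{lem}\label{dense}
For $Z$ as in Lemma \ref{inseparable}, the image of $Z(K)\to D(K)\to\bbA^d(k)$ contains a dense open set.
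\end{lem}

{\it Proof.} Let $A^\circ$ be the ring of power-bounded functions on $Z_C$. It is topologically of finite presentation over $\cO_C$. By Lemma \ref{inseparable}, its reduction $\bar A$ is a domain which is finite and purely inseparable over $k[T]$. Hence $G_K$ acts trivially on $\bar A$.

We claim that every element of $\bar A$ lifts to a function defined over $K$. Choose a lift $a$ over a finite Galois extension $L$ of $K$. Then $\epsilon=\max_\sigma|\sigma a-a|<1$. As $K$ is perfectoid, the trace maps the maximal ideal of $\cO_L$ onto that of $\cO_K$. So there is $\lambda\in L$ of trace $1$ with $|\lambda|\epsilon<1$. The function $\sum_\sigma\sigma(\lambda a)$ is defined over $K$. It differs from $a$ by $\sum_\sigma\sigma(\lambda)(\sigma a-a)$, which has norm less than $1$. This proves the claim.

Lift in this way elements of $\bar A$ which form a separating transcendence basis. We get a $K$-morphism $t$ from $Z$ to the unit polydisc, whose reduction is \'etale on a dense open subset of ${\rm Spec}\,\bar A$. Let $\bar z$ be a closed point of this subset. By Hensel's lemma, $t$ maps the residue class of $\bar z$ in $Z(C)$ bijectively onto the residue class of $\bar t(\bar z)$. This bijection is $G_K$-equivariant, and its target contains a $K$-point. As $C^{G_K}=K$, so does its source. \hfill $\Box$

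\medskip

Put $P_0=P$, and let $P_{m+1}$ be the Frattini subgroup of $P_m$. These are characteristic open subgroups with trivial intersection. So the quotients $Z_m=Z/P_m$ are defined over $K$.

\begin{lem}\label{uniform}
Let $Z$ be as in Theorem \ref{points}. There are an integer $m$ and a dense open $U\subset\bbA^d_k$ with the following property. For every $x\in D(C)$ which reduces into $U$, the monodromy group $H_x$ over the polydisc $D(x,|p|^2)$ contains $P_m$.
\end{lem}

{\it Proof.} First let $x_\eta$ be the tautological point of $D$ over the completed residue field $\mathcal H(\eta)$. The geometric monodromy group $H_{x_\eta}$ is normal in the monodromy group of $D(x_\eta,|p|^2)$ over $\mathcal H(\eta)$. The latter contains the decomposition group at $\eta$, which is $P$ by Lemma \ref{inseparable}. Thus $H_{x_\eta}$ is an infinite closed normal subgroup of $P$. It is therefore open, and contains some $P_m$.

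Let $N_j(x)=[P:H_xP_j]$ be the number of geometric connected components of $Z_j$ over $D(x,|p|^2)$. We claim that $N_j(x)=N_j(x_\eta)$ whenever $x$ reduces into a suitable dense open set.

Pull $Z_j$ back along $D_C\times D_C\to D_C$, $(x,u)\mapsto x+p^2u$, and view the result as a smooth family over the first factor. Apply the reduced fibre theorem (\cite{BLR}, Thm.~2.1) to a flat model. It gives a quasi-compact admissible formal scheme $\mathfrak S$, whose generic fibre is \'etale and surjective over $D_C$, over which the family has a flat model with geometrically reduced fibres. For such a model, the connected components of a geometric generic fibre correspond to those of its reduction. Their number is a constructible function on $\mathfrak S_k$ (\cite{EGA}, 9.7.9). It equals $N_j(x_\eta)$ at all points above the generic point of $\bbA^d_k$. So the locus where it takes another value has non-dense image in $\bbA^d_k$. This proves the claim.

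Use the claim for $j=m$ and $j=m+1$. On a dense open set we get $N_m(x)=N_{m+1}(x)$, that is, $(H_x\cap P_m)P_{m+1}=P_m$. Since $P_{m+1}$ is the Frattini subgroup of $P_m$, it follows that $P_m\subset H_x$. \hfill $\Box$

\medskip

{\it Proof of Theorem \ref{points}.} Rescale $D$ to the unit polydisc, and take $m$ and $U$ from Lemma \ref{uniform}. By Lemma \ref{dense} there is $z\in Z_m(K)$ whose image $x\in D(K)$ reduces into $U$. Fix a lift $\tilde z\in Z(C)$ of $z$.

For $r\in|K^\times|$ with $|p|^2\le r\le|p|$, let $H(r)$ be the geometric monodromy group over $D(x,r)$, based at $\tilde z$. All these groups contain $P_m$, and there are infinitely many $r$. So $H(r')=H(r)$ for some $r'<r$. Put $D^{(1)}=D(x,r)$.

The geometric connected component of $Z_m|_{D^{(1)}}$ which contains $z$ is defined over $K$. Let $Z^{(1)}\subset Z$ be its preimage. It is geometrically connected because $P_m\subset H(r)$, and strongly connected because $H(r')=H(r)$. Its group $H(r)$ is open in $P$. Hence $Z^{(1)}\to D^{(1)}$ again satisfies the hypotheses of the theorem.

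Iterating, we obtain nested geometrically connected coverings $Z^{(i)}\to D^{(i)}$, with radii tending to zero. The $D^{(i)}$ meet in a point $x_\infty\in D(K)$. Fix $j$. For large $i$, the covering $Z_{j,C}$ splits over $D^{(i)}_C$. Then the image of $Z^{(i)}$ in $Z_j$ has exactly one geometric point above $x_\infty$. This point is $K$-rational and independent of $i$. As $j$ varies, these points are compatible and define a point of $Z(K)$. \hfill $\Box$

\section{Families of Frobenius matrices}

\begin{para}\label{family}
Keep the notation of \ref{shimura}. Let
$$g_1,g_2\in G\big(W(\cO_{K^\flat})[U_1^{\pm1},\ldots,U_d^{\pm1}]\big)$$
be elements whose values at $U=(1,\ldots,1)$ reduce to $1$ in $G(W(k))$. Let $S$ be the open polydisc $|s_i-1|<1$ over $K^\flat$, and let $S_r\subset S$ be the closed polydisc of radius $r$ around $1$. Put
$$A=g_1([s])\,\dot w\mu(\xi)\,g_2([s]) .$$
Perfection does not change \'etale coverings, so $\cT_A$ is a torsor on $S$. For $\rho:G_K\to G(\fro)$, let $\cT_A^\rho={\rm Isom}(\rho,\cT_A)$ be its twist by $\rho$.
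\end{para}

\begin{prop}\label{criterion}
Suppose that $\cT_A^\rho$ has a closed subspace $\tilde Z$, defined over $K^\flat$, which is geometrically a torsor over $S$ under an open pro-$p$ subgroup $P$ of $\Gd(F)$. Suppose that $\tilde Z$ is geometrically connected over $S_r$ for $r$ close to $1$. Then $\rho$ occurs.
\end{prop}

{\it Proof.} Let $r>|p|$ be close to $1$. Let $D$ be the polydisc $|t_i-1|\le r$ over $K$, and let $\tilde D={\rm Spa}(R,R^+)$ be obtained from it by adjoining all $p$-power roots of the $t_i$. The tilt of $\tilde D$ is the perfection of $S_r$, with $s_i^\sharp=t_i$.

We first construct a period map on $D$. The elements $g_1([s])$ and $g_2([s])$ are congruent to $1$ modulo Witt vectors with topologically nilpotent coordinates. Hence $e_i=b\,\vph^i(A)^{-1}$ tends to $1$, uniformly on quasi-compact subsets of the locus $\vpi[\xi_0]\ne0$. As ${\rm Ad}(b)$ has finite order, the product
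$$\iota=\lim_{j\to\infty}\ {\rm Ad}(b^j)(e_j)\cdots{\rm Ad}(b)(e_1)\,e_0$$
converges. It satisfies $\iota A=b\vph(\iota)$, and its poles lie on the divisors $\vph^i(\xi)=0$, $i\ge0$. The entries of $\theta(g_2([s]))$, and of $\theta(e_i)$ for $i\ge1$, are Laurent polynomials in $t$. So the entries of $\theta(\vph(\iota))$ lie in the closed subring $\cO(D)$ of $R$. By (\ref{period}), the period map factors through a morphism $y:D\to\cF^a$.

Next we descend $\tilde Z$. The covering $\tilde D_C\to D_C$ is Galois with group $\Delta=\bbZ_p(1)^d$. This group acts on the pull-back of $M_\infty$ to $\tilde D_C$. It commutes with $G(F)$, and it preserves the components of the constant quotient by $\Gd(F)$. Its action on the component $\tilde Z_C$ therefore defines a continuous homomorphism $\Delta\to N/P$, where $N$ is the normalizer of $P$ in $\Gd(F)$. The group $N/P$ is finite. Let $P'\subset N$ be the preimage of the image of $\Delta$. It is an open pro-$p$ subgroup of $\Gd(F)$, so its Lie algebra is simple over $\bbQ_p$.

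The image of $\tilde Z_C$ in $(y^*M_\infty)_C$ is a connected $P'$-torsor over $D_C$. It is stable under the Galois action twisted by $\rho$, and so defines a covering $Z\to D$ over $K$. The groups $P'$ increase with $r$ and lie in $N$. Hence they are eventually constant, and $Z$ is strongly connected for $r$ close to $1$.

Finally, $y$ is not constant, because $P'\ne1$. So it is not constant on any closed polydisc in $D_{C'}$. By Lemma \ref{sen}, all hypotheses of Theorem \ref{points} hold. A point of $Z(K)$ shows that $\rho$ occurs. \hfill $\Box$

\section{Tate modules of one-dimensional formal modules}

In this section we prove Theorem \ref{main}. The case $n=1$ is Lubin-Tate theory, so let $n\ge2$.

\begin{para}
{\it The conditions are necessary.} Condition (i) follows by specialization from the theorem of Raynaud and Strauch on the determinant of the universal Tate module (\cite{St}, sec.~3).

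For $a\in\Gamma\otimes\bbQ$, let $\tau_a:G_K\to k^\times$ send $\sigma$ to the reduction of $\sigma(c)/c$, where $v(c)=a$. The map $a\mapsto\tau_a$ identifies $(\Gamma\otimes\bbQ)/\Gamma$ with the group of continuous characters $G_K\to k^\times$, compatibly with tilting. We have $\omega_e=\tau_{1/(q^e-1)}$.

Let $X$ be a formal module with Tate module $\rho$, and let $a_1>a_2>\cdots$ be the valuations of its non-zero $\vpi$-torsion points. The points of valuation at least $a_j$ form a subspace of some dimension $m_j$. Put $m_0=0$. The Newton polygon of $[\vpi]_X$ gives
\begin{equation}\label{sum}
\sum_j(q^{m_j}-q^{m_{j-1}})\,a_j=1 .
\end{equation}
Taking leading terms embeds the $j$-th graded piece into a $k$-line with character $\tau_{a_j}$. So all Jordan-H\"older factors of this piece have character $\tau_{a_j}$, and $e$ divides every $m_j$. The factors of this piece contribute
$$\tau_{a_j}^{(q^{m_j-m_{j-1}}-1)/(q^e-1)}$$
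to the product in (ii). This character has values in $\bbF_{q^e}$, so it equals its $q^{m_{j-1}}$-th power. Dividing (\ref{sum}) by $q^e-1$ gives (ii).
\end{para}

\begin{para}
{\it Choice of a Newton polygon.} Now let $\rho$ satisfy (i) and (ii). Fix a Jordan-H\"older filtration of $\rho\bmod\vpi$, with graded pieces $V_1,\ldots,V_l$, where $V_1$ is a subrepresentation. Let $n_j=\dim V_j$ and $m_j=n_1+\cdots+n_j$. We claim that there are $a_j$ which satisfy (\ref{sum}) and
\begin{equation}\label{ineq}
\tau_{a_j}=\psi_j,\qquad q^na_l>a_1>a_2>\cdots>a_l>0 .
\end{equation}
Start with any $a_j$ such that $\tau_{a_j}=\psi_j$. By (ii), equation (\ref{sum}) holds modulo $(q^e-1)\Gamma$. The greatest common divisor of its coefficients is $q^e-1$. So we can achieve equality by adding elements of $\Gamma$ to the $a_j$. As $\Gamma$ is dense, the solutions are then dense in the real hyperplane (\ref{sum}). Choose a strictly decreasing solution near the point whose coordinates all equal $1/(q^n-1)$. This proves the claim.
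\end{para}

\begin{para}
{\it The family.} Put $b_j=q^{m_{j-1}}a_j$. Choose $c_{j,0}\in K^\flat$ of valuation $(q^{n_j}-1)b_j$, with $\prod_jc_{j,0}=\xi_0$. For $0<i<n_j$ choose $c_{j,i}\in K^\flat$ of valuation slightly larger than $(q^{n_j}-q^i)b_j$; the required precision is fixed in \ref{monodromy}. Consider the additive polynomials
$$Q_j(z)=z^{q^{n_j}}+\sum_{0<i<n_j}c_{j,i}(s_{j,i}-1)z^{q^i}+c_{j,0}s_{j,0}z ,$$
where $s=(s_{j,i})$ runs through the torus $\prod_js_{j,0}=1$ of dimension $d=n-1$. Write
$$Q=Q_l\circ\cdots\circ Q_1=\xi_0z+u_1z^q+\cdots+u_{n-1}z^{q^{n-1}}+z^{q^n} .$$
Suppose all $s_{j,i}$ are units. The non-zero elements of $W_j=\ker Q_j$ have valuation $b_j$. By (\ref{ineq}), $\ker Q$ is filtered with graded pieces $W_j$, and the roots which first appear in the $j$-th step have valuation $a_j$. It follows that the coefficients of the Laurent polynomial $u_i$ have positive valuation, and that this valuation is at least $1+a_1-q^ia_1$.

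Let $\tilde u_i$ be obtained from $u_i$ by replacing each coefficient by its Teichm\"uller lift. The Witt vector solutions of
\begin{equation}\label{witt}
\xi z+\tilde u_1([s])\vph(z)+\cdots+\tilde u_{n-1}([s])\vph^{n-1}(z)+\vph^n(z)=0
\end{equation}
form an $\fro$-local system $\mathbb T$ of rank $n$ on $S$. For the row vector $\mathbf z=(z,\ldots,\vph^{n-1}z)$, the equation reads $\vph(\mathbf z)=\mathbf zA$ with a companion matrix $A$. This matrix has the form required in \ref{family}, with $g_1=1$, $g_2$ unipotent, $\mu=(0,\ldots,0,1)$ and $b^n=-\vpi$. The local system $\mathbb T$ is dual to the one attached to $\cT_A$.

The determinant of $\mathbb T$ is the solution space of $\vph(z)=\pm\xi z$, so it is constant with character $\chi$. After rescaling, $Q_j$ has separable reduction, which is constant on $S$. So $W_j$ is constant too. At $s=1$ it is the $\bbF_{q^{n_j}}$-line with character $\tau_{b_j}$, a $q$-power of $\psi_j$. Thus $W_j\simeq V_j$.

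Fix such isomorphisms, and a compatible isomorphism $\det\rho\simeq\det\mathbb T$. Let $\tilde Z$ be the space of isomorphisms $\rho\to\mathbb T$ which respect the flags and induce the fixed isomorphisms. It is defined over $K^\flat$. Geometrically it is a torsor under the group $P$ of \ref{filtered}~(a). We will apply Proposition \ref{criterion} to the dual of $\rho$. By Lemma \ref{generation}, it remains to show that the geometric monodromy over $S_r$ surjects onto $\frg_1$ for $r$ close to $1$.
\end{para}

\begin{para}\label{monodromy}
{\it The monodromy.} We work over $C^\flat$. For $j<l$, the component ${\rm Hom}(V_{j+1},V_j)$ of $\frg_1$ describes the action on the solutions of
$$Q_j(z)=w,\qquad w\in W_{j+1} .$$
For the component ${\rm Hom}(V_1,V_l)$, solve (\ref{witt}) modulo $\vpi^2$ by $[w]+\vpi[z_1]$, with $w\in W_1$. This gives $Q(z_1)=-\xi_1w-\kappa$. Here $\kappa$ is the carry in a sum of Teichm\"uller lifts of elements of valuation at least $1+a_1$. So $v(\kappa)\ge1+a_1$, and $1+a_1\ge q^na_l$ by (\ref{sum}). The last component of $\frg_1$ describes the action on $z=Q_{l-1}\circ\cdots\circ Q_1(z_1)$, which satisfies
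$$Q_l(z)=-\xi_1w-\kappa .$$

To obtain Artin-Schreier equations we use Moore determinants. Let $(w_{j,a})_a$ be a basis of $W_j$, and put $\Delta_j=\det(w_{j,a}^{q^{i-1}})$. Let $y_{j,a}(z)$ be the determinant with $z$ in place of $w_{j,a}$, divided by $\Delta_j$. Comparing kernels and leading coefficients, we find
\begin{equation}\label{moore}
y_{j,a}^q-y_{j,a}=\lambda_{j,a}Q_j(z),\qquad d\log\Delta_j=\pm\Delta_j^{q-1}\sum_a\lambda_{j,a}\,dw_{j,a} .
\end{equation}
Here $\lambda_{j,a}=\pm(\Delta_{j,a}/\Delta_j)^q$, and $\Delta_{j,a}$ is the Moore determinant of the basis with $w_{j,a}$ omitted. In particular, $v(\lambda_{j,a})=-q^{m_j}a_j$ and $d\lambda_{j,a}=0$.

We need two properties of the vector $\lambda_j$, which hold for $\bbF_q$-independent $w_{j,a}$ in any field. First, its entries are independent over $\bbF_q$, by the first formula in (\ref{moore}). Second, the rational map $[w_j]\mapsto[\lambda_j]$ of $\mathbb P^{n_j-1}$ is generically injective, hence dominant. Indeed, the $(n_j-1)$-st Frobenius twist of $w_j$ spans the common annihilator of the independent vectors $\lambda_j^{(q^i)}$, $0\le i\le n_j-2$.

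A non-trivial character $\frg_1\to\bbF_p$ is given by matrices $t^{(j)}$ over $\bbF_q$, not all zero, and not scalar if $l=1$. By (\ref{moore}), the corresponding covering is $y^p-y=f+h$, where
$$f=\sum_{j\in\bbZ/l}\epsilon_j\sum_{a,a'}t^{(j)}_{a'a}\,\lambda_{j,a}\,w_{j+1,a'} ,$$
with $\epsilon_l=-\xi_1$ and $\epsilon_j=1$ otherwise. The term $h$ comes from $\kappa$, and is bounded by $1$ on the perfection of $S$. On $S_r$ it is the sum of a constant and a topologically nilpotent function, so we may omit it. The monomials in the $j$-th summand of $f$ have valuation $q^{m_j}(a_{j+1}-a_j)$ for $j<l$, and $a_1-q^na_l$ for $j=l$. By (\ref{ineq}), all these numbers are negative.

Rescale the $w_{j,a}$ by constants of valuation $b_j$. The conditions that the rescaled $\Delta_j$ be units, and that the linear coefficients of the $Q_j$ have product $\xi_0$, define a smooth affine formal scheme $\mathfrak Y$. Its special fibre is a hypersurface $\prod_j\Delta_j^{q-1}={\rm const}$. The rescaled coefficients of the $Q_j$ are \'etale coordinates on it. So our choice of bases identifies $S$ with a product of discs inside a residue class of $\mathfrak Y$.

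Write $f=cf_0$, where $|c|>1$ is the largest absolute value of a monomial occurring in $f$. We claim that $d\bar f_0\ne0$ on every component of the special fibre. To see this, we may discard the $t^{(j)}$ which belong to smaller summands. If $d\bar f_0=0$ on a component, then by (\ref{moore}) there is a rational function $\nu$ on it with
$$t^{(j)}\lambda_j=\gamma_j\,\nu\,\Delta_{j+1}^{q-1}\lambda_{j+1}\qquad\text{for all } j\in\bbZ/l ,$$
where $\gamma_j\in k^\times$. By the first property above, $\nu\ne0$. By the second, the directions $([\lambda_j])_j$ map the component dominantly to $\prod_j\mathbb P^{n_j-1}$.

If $l=1$, a generic vector is thus an eigenvector of $t^{(1)}$. So $t^{(1)}$ is scalar, which we excluded. If $l\ge2$, then $[\lambda_j]$ determines $[\lambda_{j+1}]$, which forces all $n_j$ to be $1$. In that case $\lambda_j=w_j^{-q}$, and the characters $w_{j+1}w_j^{-q}$ of the torus $\prod_j w_j=1$ would all coincide. They do not. This proves the claim.

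By Lemma \ref{AS}, the finitely many coverings $y^p-y=f$ are all connected over one closed polydisc in the residue class. Choose the valuations of the $c_{j,i}$ so close to their lower bounds that this polydisc lies in $S$. It then lies in $S_r$ for $r$ close to $1$, and no non-trivial character of $\frg_1$ kills the monodromy over $S_r$. This completes the proof of Theorem \ref{main}. \hfill $\Box$
\end{para}

\begin{cor}\label{elliptic}
Let $p$ be odd. A continuous representation $\rho:G_K\to GL_2(\bbZ_p)$ is the Tate module of an elliptic curve over $K$ with good supersingular reduction if and only if $\det\rho$ is the cyclotomic character and $\rho\bmod p$ is either reducible or given by $\omega_2$.
\end{cor}

{\it Proof.} Combine Theorem \ref{main} with the theorem of Serre and Tate. \hfill $\Box$

\section{Other groups, and abelian varieties}

We now prove that the condition in Theorem \ref{groups} is sufficient.

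\begin{para}
Choose a Borel subgroup $B=TN$ for which $\mu$ is dominant, and let $N^-$ be the opposite unipotent group. Let $\alpha_1,\ldots,\alpha_l$ be the simple roots, and let $\alpha_0$ be the lowest root. Let $w$ be the element of the Weyl group which makes negative exactly those positive roots $\alpha$ with $\langle\alpha,\mu\rangle=1$. The map
$$\lambda\mapsto\lambda'=w(\lambda-\mu)$$
preserves the open alcove $\mathfrak a=\{\lambda : 0<\alpha(\lambda)<1 \text{ for all } \alpha>0\}$. So it fixes the barycentre of $\mathfrak a$ modulo central cocharacters. If $\dot w\in G(\fro)$ is a lift of $w$ of finite order, it follows that a power of $b=\dot w\mu(\vpi)$ is central.

For a perfect ring $R$, let $\cI(R)\subset G(W(R))$ be the preimage of $N(R)$. The coordinates along the simple affine roots are homomorphisms $\kappa_i:\cI(R)\to R$, for $0\le i\le l$. Put $I=\cI(\bbF_q)$ and $P=I\cap\Gd(F)$. As $\Gd$ is simply connected, every compact subgroup of $G(F)$ lies in a parahoric subgroup. After conjugation we may therefore assume that $\rho$ has values in $I$.
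\end{para}

\begin{para}
{\it A point of a Bruhat cell.} Let $N_\mu^-\subset N^-$ be the vector group whose roots satisfy $\langle\alpha,\mu\rangle=-1$. Let $V\subset N^-_\mu$ be the open subscheme of those $v_2$ with $\dot wv_2\in N^-B$. For $v_2\in V$ there is a unique $v_1\in N^-$ with $\beta=v_1\dot wv_2\in B$.

We claim that, for $i\ge1$, the $\alpha_i$-coordinate of $\beta$ does not vanish identically on $V_k$. Take a reduced word for $w$, and form the corresponding product $x_{i_1}(z_1)\cdots x_{i_m}(z_m)$ of elements of simple root groups, with all $z_j\ne0$. It lies in $B^-\dot wB^-=TN^-\dot wN_\mu^-$, so up to a factor in $T$ it is of the form $\beta$. Its $\alpha_i$-coordinate is $\sum_{i_j=i}z_j$. Every $i$ occurs in the word, because $w$ makes the highest root negative. This proves the claim.

The root $\alpha_0$ is a root of $N^-_\mu$, and $V_k$ is irreducible. So we can fix $v_2\in V(W(k))$ such that the $\alpha_0$-coordinate of $v_2$, and the $\alpha_i$-coordinates of $\beta$ for $i\ge1$, are all units.

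Write $\xi=[\xi_0](1+\vpi c)$ with $c\in W(K^\flat)$. The reduction of $c$ has valuation $-1$. Let $a\in T(k)$ be the torus part of $\beta\bmod\vpi$, and put
$$h=[a]^{-1}\,\beta\,v_2^{-1}\mu(1+\vpi c)v_2\ \in\cI(K^\flat) .$$
In the vector group $N_\mu^-$ we have $v_2^{-1}\mu(z)v_2=\mu(z)\cdot\big((1-z)v_2\big)$. Hence
\begin{equation}\label{val}
v(\kappa_0(h))=-1,\qquad v(\kappa_i(h))=0\quad(i\ge1) .
\end{equation}
\end{para}

\begin{para}
{\it The family.} Choose $t_2\in T(K^\flat)^{q-1}$ such that $\lambda=v(t_2)$ is close to the barycentre of $\mathfrak a$. Put $t_1=w(\mu(\xi_0)t_2^{-1})$, so that $v(t_1)=-\lambda'$. Since $\lambda,\lambda'\in\mathfrak a$, the elements
$$u_1=[t_1]v_1[t_1]^{-1},\qquad u_2=[t_2]^{-1}v_2[t_2]$$
lie in $G(W(\cO_{K^\flat}))$ and reduce to $1$ in $G(W(k))$. Let $S$ be the residue class of $1$ in $T$, and put
$$A=[s]^{1-q}\,u_1\,\dot w\mu(\xi)\,u_2=[s^{1-q}t_1a]\;h\;[t_2] .$$
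This is a family as in \ref{family}.

By our assumption on $K$, the element $\xi_0$ is a $(q-1)$-st power in $K^\flat$. So there is $\gamma\in T(K^\flat)$ with $\gamma^{1-q}=t_1t_2a$. The substitution $g=[s\gamma]g'$ turns $g=A\vph(g)$ into
$$g'=[\zeta]^{-1}h[\zeta]\,\vph(g'),\qquad \zeta=t_2(s\gamma)^q .$$
The solutions $g'$ in $\cI$ give a reduction of $\cT_A$ to $I$. Its quotient by $P$ is constant, with character $\mu^{ab}\circ\chi^{-1}=\rho^{ab}$. Hence $\cT_A^\rho$ contains a subspace $\tilde Z$, defined over $K^\flat$, which is geometrically a $P$-torsor.
\end{para}

\begin{para}
{\it The monodromy.} The $\frg_1$-quotient of $\tilde Z$ is given by the equations
$$y_i-y_i^q=\alpha_i(\zeta)^{-1}\kappa_i(h)=c_i\,\alpha_i(s)^{-q},\qquad 0\le i\le l ,$$
with constants $c_i$. We have $v(\zeta)=\lambda+q(\lambda'-\lambda)/(q-1)$. This lies in $\mathfrak a$, because $\lambda$ is close to the barycentre. Together with (\ref{val}) this gives $|c_i|>1$ for all $i$.

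After extracting $q$-th roots on the right hand side, a non-trivial character of $\frg_1$ corresponds to a covering
$$y^p-y=\sum_ic_i'\,\alpha_i(s)^{-1} .$$
Each $c_i'$ is zero or of absolute value greater than $1$, and not all are zero. The characters $\alpha_i$ are distinct, and none of them is divisible by $p$. So the leading term of the sum has non-zero differential on $T_k$. By Lemma \ref{AS} and Lemma \ref{generation}, $\tilde Z$ is geometrically connected over $S_r$ for $r$ close to $1$. Proposition \ref{criterion} now proves Theorem \ref{groups}. \hfill $\Box$
\end{para}

\begin{cor}\label{abelian}
Let $p$ be odd. Every continuous $\rho:G_K\to GSp_{2g}(\bbZ_p)$ with pro-$p$ image and cyclotomic multiplier is the Tate module of a principally polarized abelian variety over $K$ with good supersingular reduction.
\end{cor}

{\it Proof.} The multiplier has pro-$p$ image, so $K$ contains the $p$-th roots of unity, and hence $p^{1/(p-1)}$. By Theorem \ref{groups}, applied to the dual representation, $\rho$ is the Tate module at a $K$-point of the Rapoport-Zink space. Take the image of this point under the uniformization map of \cite{RZ}, ch.~6. \hfill $\Box$

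\medskip

At finite level one can return to local fields.

\begin{cor}\label{finite}
Let $p$ be odd, let $E$ be a finite extension of $\bbQ_p$, and let $\bar\rho:G_E\to GSp_{2g}(\bbZ/p^m)$ have cyclotomic multiplier. Then there are an integer $j$, a finite tamely ramified extension $E'$ of $E(\mu_{p^j})$, and a principally polarized abelian variety $\mathcal A$ over $E'$ with good supersingular reduction, such that $\mathcal A[p^m]\simeq\bar\rho|_{G_{E'}}$.
\end{cor}

{\it Proof.} Let $L$ be the maximal tamely ramified extension of $E(\mu_{p^\infty})$, and let $K$ be its completion. The group $G_K=G_{K^\flat}$ is pro-$p$ of cohomological dimension at most one, hence projective. So $\bar\rho|_{G_K}$ lifts to $Sp_{2g}(\bbZ_p)$.

Corollary \ref{abelian} gives a $K$-point on the moduli space of principally polarized abelian varieties with a symplectic isomorphism $\mathcal A[p^m]\simeq\bar\rho$ and an auxiliary level structure prime to $p$. This space is smooth over the henselian field $L$, so its $L$-points are dense in its $K$-points. Good supersingular reduction is an open condition. A nearby $L$-point is defined over a field $E'$ of the required form. \hfill $\Box$

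\end{document}
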